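\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}^2}
\newcommand{\Tw}{\mathcal{T}_{\Delta}}
\newcommand{\Tco}{\mathcal{T}_{\mathrm{co}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title{The space of K\"ahler potentials is not weakly Hausdorff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mabuchi completion of the space of K\"ahler potentials is a Hadamard space, and so carries a weak topology. Lytchak and Petrunin asked whether this topology is Hausdorff, at least on bounded sets. We prove that, for every compact K\"ahler manifold, it is Hausdorff on no ball, and that two potentials have disjoint weak neighbourhoods if, and only if, their Monge--Amp\`ere energies differ. In particular, every weakly continuous function is a function of the energy. The proof consists in digging many narrow wells in a potential, at two successive scales, and following their effect on the initial velocities of geodesics.
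\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The space of potentials of a K\"ahler class, with the Riemannian metric of T.~Mabuchi \cite{Mabuchi}, shares many features with a Hilbert space. By the work of X.~Chen, E.~Calabi and T.~Darvas (\emph{cf.}~\cite{Chen}, \cite{CC}, \cite{Darvas}), its completion~$\Ec$ is a Hadamard space, that is, a complete $\mathrm{CAT}(0)$ space. It therefore carries a notion of weak convergence (\emph{cf.}~\cite{Jost}, \cite{Bacak}), for which every bounded sequence has a convergent subsequence.

J.~Streets used this convergence in \cite{Streets} to describe the long time behaviour of the weak Calabi flow. R.~Berman, T.~Darvas and C.~H.~Lu then compared it with the convergences of pluripotential theory (\emph{cf.}~\cite{BDL}, \S 5). They showed that a bounded sequence converges for the distance~$d_1$ exactly when it converges both weakly and in~$L^1$ to the same limit, and they observed that these last two limits may differ.

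It is natural to look for a topology behind this convergence. A.~Lytchak and A.~Petrunin proved in \cite{LP} that every Hadamard space has a unique sequential topology, the \emph{weak topology}, whose convergent sequences are the bounded weakly convergent ones, and that balls are compact for it. They also built a two-dimensional complex on which it is not Hausdorff. For the coarser \emph{coconvex topology} of N.~Monod \cite{Monod}, a non-Hausdorff example had been given by M.~Kell \cite{Kell}. Lytchak and Petrunin ask whether the weak topology is Hausdorff, at least on bounded sets, for the spaces that occur in applications: spaces of K\"ahler potentials, of Riemannian metrics and of $L^2$~maps (\emph{cf.}~\cite{LP}, Problem~1.8 and the paragraph before it).

In this text, we settle the question for K\"ahler potentials, on every compact K\"ahler manifold. We show that the weak topology of~$\Ec$ is not Hausdorff on any ball, however small (Theorem~\ref{thm:balls}). Weak convergence of nets therefore does not come from a topology, even locally. We also determine which points can be separated: two potentials have disjoint neighbourhoods, for the weak or for the coconvex topology, if, and only if, their Monge--Amp\`ere energies differ (Theorem~\ref{thm:main}). It follows that the energy is essentially the only continuous affine function on~$\Ec$, and that the potentials of energy zero are not covered by finitely many of their proper closed convex subsets.

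\medskip

Let us explain where the phenomenon comes from. As in the example of \cite{LP}, we look for a double sequence whose iterated weak limit differs from the weak limit of its diagonals. This is easy in a space of $L^2$~maps. There, a rapidly oscillating map converges weakly to the barycentre of its values, and barycentres are not associative unless the target is flat. We treat this simple case in Section~\ref{section:weak}, after some generalities.

Such an argument cannot be copied in~$\Ec$, where bounded sets are relatively compact in~$L^1$ and potentials cannot oscillate. We use concentration instead. By digging many narrow and deep wells in a potential~$u$, we leave it almost unchanged in~$L^1$, but we pull its weak limit down to any prescribed~$v\le u$, up to a small error. We then raise the result by a large constant and dig a second family of much narrower wells, which pulls it back to where it was. The iterated limit is still close to~$v$. Along a diagonal, however, both families act together, the second one prevails, and the limit is close to~$u$ minus a constant. The use of such wells is borrowed from the homogenization of perforated domains (\emph{cf.}~\cite{RT}, \cite{CM}).

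Since we cannot compute the geodesics that lead to these potentials, we need an indirect way to locate weak limits. Section~\ref{section:velocity} provides one, in terms of initial velocities. It rests on the maximum principle and on the fact that the energy is affine along geodesics. The wells are constructed in Section~\ref{section:wells}, and the topological consequences are drawn in Section~\ref{section:topo}.

\medskip

\noindent\textbf{Notations}

Throughout, $X$ is a connected compact complex manifold of dimension $n\ge 1$ and~$\omega$ is a K\"ahler form on it, scaled so that $\int_X\omega^n=1$. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\omega_u=\omega+dd^cu$ and
\[\Hc=\{u\in C^\infty(X,\R)\mid \omega_u>0\}.\]
For $u\in\Hc$, we denote by~$\mu_u$ the probability measure~$\omega_u^n$, and by $\langle\cdot,\cdot\rangle_u$ and~$\|\cdot\|_u$ the scalar product and the norm of~$L^2(\mu_u)$. These norms are all equivalent, and we simply write~$L^2$ for the underlying space. The density of~$\mu_u$ with respect to~$\mu_w$ is written~$\mu_u/\mu_w$. We put $\osc f=\max f-\min f$ and $f_+=\max(f,0)$.

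The length of a smooth path $(u_s)_{0\le s\le1}$ in~$\Hc$ is $\int_0^1\|\dot u_s\|_{u_s}\,ds$. The infimum of the lengths defines a distance~$d$ (\emph{cf.}~\cite{Chen}), and the completion~$\Ec$ of~$(\Hc,d)$ is a Hadamard space (\emph{cf.}~\cite{Darvas}, Theorem~1). Straight paths show that $d(u,w)\le\|u-w\|_\infty$, so~$\Ec$ is separable. Balls are closed and have positive radius.

The Monge--Amp\`ere energy $E:\Hc\to\R$ is characterized by $E(0)=0$ and $dE_u=\mu_u$. Thus
\begin{equation}\label{eq:energy}
E(w+G)-E(w)=\sum_{j=0}^n\frac1{j+1}\binom nj\int_XG\,(dd^cG)^j\wedge\omega_w^{n-j}.
\end{equation}
It is concave along straight lines, so that
\begin{equation}\label{eq:concave}
E(u)-E(w)\le\int_X(u-w)\,d\mu_w.
\end{equation}
It extends to a $1$-Lipschitz function on~$\Ec$, which is affine along geodesics. For these standard facts, we refer to \cite{survey}, Chapter~3.

\section{Some results on weak convergence}\label{section:weak}

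In this section, $Y$ is a separable Hadamard space. We start by recalling the definitions from \cite{LP}.

\begin{defi}
A bounded sequence, or net, $(y_m)$ in~$Y$ {\bf converges weakly} to~$z$ if, for every geodesic segment starting at~$z$, the projections of the~$y_m$ on this segment tend to~$z$.

The closed sets of the {\bf weak topology}~$\Tw$ are the sets that contain the weak limits of their bounded sequences. The {\bf coconvex topology}~$\Tco$ is the coarsest topology for which the metrically closed convex sets are closed.
\end{defi}

Weak limits are unique, and a closed convex set contains the weak limits of its sequences (\emph{cf.}~\cite{LP}, \S 2 and \S 3). Our negative results will hold for every topology of the following kind.

\begin{defi}
A topology on a closed convex subset~$B$ of~$Y$ is {\bf admissible} if every bounded weakly convergent sequence in~$B$ converges, for this topology, to its weak limit.
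\end{defi}

The restrictions of~$\Tw$ and~$\Tco$ to~$B$ are admissible. Since metric convergence implies weak convergence, the open sets of an admissible topology are metrically open in~$B$.

The next lemma is standard (\emph{cf.}~\cite{Bacak}, Chapter~3). We include its proof for convenience.

\begin{lem}\label{lem:opial}
Let $(y_m)$ be a bounded sequence in~$Y$.
\begin{enumerate}[\it i)]
\item If it converges weakly to~$z$, then, for every $y\in Y$,
\[\liminf_m\big(d(y_m,y)^2-d(y_m,z)^2\big)\ge d(z,y)^2.\]
\item If the functions $d(y_m,\cdot)^2$ converge pointwise to a function~$D$, then~$D$ has a unique minimum point, and $(y_m)$ converges weakly to it.
\end{enumerate}
\end{lem}
\begin{proof}
If~$p_m$ is the projection of~$y_m$ on a segment and~$y$ is a point of this segment, then
\[d(y_m,y)^2\ge d(y_m,p_m)^2+d(p_m,y)^2.\]
Applied to the segment $[z,y]$, this proves~{\it i)}.

In case~{\it ii)}, the function~$D$ is continuous and inherits the strong convexity of squared distances, so it has a unique minimum point~$z$. Consider a segment starting at~$z$ and a cluster point~$p$ of the projections~$p_m$ on it. The inequality above gives $D(z)\ge D(p)+d(p,z)^2$, whence $p=z$.
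\end{proof}

We now isolate the mechanism behind the example of \cite{LP}, \S 4.

\begin{defi}
A {\bf fan} with {\bf limits} $(z,z')$ is a bounded double sequence $(y_{k,m})_{k,m\ge1}$ in~$Y$ with the following properties:
\begin{enumerate}[\it i)]
\item for every~$k$, the row $(y_{k,m})_m$ converges weakly to a point~$z_k$;
\item the sequence $(z_k)_k$ converges weakly to~$z$;
\item for every choice of indices~$m(k)$, the sequence $(y_{k,m(k)})_k$ converges weakly to~$z'$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:extraction}
Every bounded double sequence in~$Y$ becomes a fan after replacing each row by a subsequence and keeping only a subsequence of the rows.
\end{lem}
\begin{proof}
Since~$Y$ is separable, every pointwise bounded sequence of $1$-Lipschitz functions on~$Y$ has a pointwise convergent subsequence. We may thus assume that $d(y_{k,m},\cdot)^2$ converges to a function~$D_k$ for every~$k$. By Lemma~\ref{lem:opial}, each row then has a weak limit~$z_k$, and these points lie in a fixed ball. Passing to a subsequence of the rows, we may assume in the same way that~$(z_k)$ converges weakly and that~$(D_k)$ converges pointwise to a function~$D$.

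Let~$(p_j)$ be a dense sequence in~$Y$. Delete the first terms of the $k$-th row so that $|d(y_{k,m},p_j)^2-D_k(p_j)|\le1/k$ for all~$m$ and all $j\le k$. Then $d(y_{k,m(k)},\cdot)^2$ converges pointwise to~$D$ for every choice of~$m(k)$, and Lemma~\ref{lem:opial} applies again.
\end{proof}

\begin{lem}\label{lem:fan}
Let~$B$ be a closed convex subset of~$Y$, endowed with an admissible topology. The two limits of a fan contained in~$B$ have no disjoint neighbourhoods in~$B$.
\end{lem}
\begin{proof}
Let~$O$ and~$O'$ be open sets containing~$z$ and~$z'$ respectively. For large~$k$, we have $z_k\in O$, so there is an index~$m(k)$ with $y_{k,m(k)}\in O$. For large~$k$, this point also belongs to~$O'$.
\end{proof}

To end this section, we apply these lemmas to spaces of $L^2$~maps. The result will not be used afterwards. The second half of its proof follows an idea of V.~Capraro and T.~Fritz \cite{CF}.

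\begin{prop}
The weak (resp. coconvex) topology of $L^2([0,1],Y)$ is Hausdorff on bounded sets if, and only if, $Y$ is isometric to a convex subset of a Hilbert space.
\end{prop}
\begin{proof}
If~$Y$ is a convex subset of a Hilbert space, so is $L^2([0,1],Y)$, and half-spaces separate its points.

Conversely, assume that one of the two topologies is Hausdorff on bounded sets. For a finitely supported probability measure~$\pi$ on~$Y$, let $\bary(\pi)$ be the minimum point of $\int d(y,\cdot)^2\,d\pi(y)$. Consider a finite convex combination $\pi=\sum_jp_j\pi_j$ of such measures. Choose $1$-periodic step functions $f_j:\R\to Y$ with laws~$\pi_j$, and a $1$-periodic step function~$J$ taking the value~$j$ with probability~$p_j$. Put $y_{k,m}(s)=f_{J(ks)}(ms)$. For every $h\in L^2([0,1],Y)$, we have
\[\lim_m d(y_{k,m},h)^2=\int_0^1\!\!\int_Yd(y,h(s))^2\,d\pi_{J(ks)}(y)\,ds,\]
and, as $k\to\infty$, this tends to the same integral with~$\pi$ in place of~$\pi_{J(ks)}$. By Lemma~\ref{lem:opial}, the $k$-th row converges weakly to $s\mapsto\bary(\pi_{J(ks)})$, and the limits of an extracted fan are the constant maps $\bary(\sum_jp_j\delta_{\bary(\pi_j)})$ and $\bary(\pi)$. By Lemma~\ref{lem:fan}, they are equal.

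Fix finitely many points~$y_i$ of~$Y$ and put $b(\alpha)=\bary(\sum_i\alpha_i\delta_{y_i})$ for~$\alpha$ in the standard simplex. We have just shown that~$b$ maps segments to geodesics of constant speed. For~$\alpha$ in the interior of the simplex and~$\xi$ tangent to it, the number $N_\alpha(\xi)=d(b(\alpha),b(\alpha+t\xi))/t$ is thus independent of the small parameter $t>0$. Any other interior point can be written $\alpha'=(1-s)\alpha+s\gamma$, with~$\gamma$ in the simplex and $0<s<1$, and the convexity of the distance gives $N_{\alpha'}(\xi)\le N_\alpha(\xi)$. Hence $N=N_\alpha$ does not depend on~$\alpha$. It is a seminorm, and $d(b(\alpha),b(\alpha'))=N(\alpha'-\alpha)$ on the whole simplex. The $\mathrm{CAT}(0)$ inequality reads
\[N(\xi+\xi')^2+N(\xi-\xi')^2\le2N(\xi)^2+2N(\xi')^2,\]
and applying it to the pair $\xi\pm\xi'$ shows that it is an equality. So every finite subset of~$Y$ is Euclidean, and~$Y$ embeds isometrically in a Hilbert space. The image is convex because~$Y$ is geodesic.
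\end{proof}

\section{Initial velocities}\label{section:velocity}

We return to K\"ahler potentials. Our aim in this section is to read weak limits in~$\Ec$ from weak limits in~$L^2$.

By a {\bf subgeodesic}, we mean a continuous function $(x,t)\mapsto\varphi_t(x)$ on $X\times[0,1]$ such that $\Phi(x,\zeta)=\varphi_{\operatorname{Re}\zeta}(x)$ satisfies $\omega+dd^c\Phi\ge0$ on $X\times\{0<\operatorname{Re}\zeta<1\}$. A subgeodesic is convex in~$t$. We will use the following theorem of X.~Chen (\emph{cf.}~\cite{Chen}, and \cite{survey}, Chapter~3, for this formulation). The last assertion is due to T.~Darvas \cite{Darvas}.

\begin{thm}[Chen]\label{thm:chen}
Let $w,u\in\Hc$. Among the subgeodesics with $\varphi_0\le w$ and $\varphi_1\le u$, there is a largest one. It is of class~$C^1$ on $X\times[0,1]$, it satisfies $\varphi_0=w$ and $\varphi_1=u$, and
\[d(w,u)=\|\dot\varphi_0\|_w,\qquad E(u)-E(w)=\int_X\dot\varphi_0\,d\mu_w.\]
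It is the geodesic of~$\Ec$ that joins~$w$ to~$u$.
\end{thm}

The second formula expresses that $E(\varphi_t)$ is an affine function of~$t$.

\begin{defi}
With these notations, the continuous function $\ell_w(u)=\dot\varphi_0$ is the {\bf initial velocity} from~$w$ to~$u$.
\end{defi}

We will repeatedly use the following consequence of the theorem: if~$\psi$ is a subgeodesic with $\psi_0\le w$ and $\psi_1\le u$, then $\ell_w(u)\ge\dot\psi_0$ at every point where $\psi_0=w$.

\begin{lem}\label{lem:basic}
Let $w,u,u'\in\Hc$ and $c\in\R$.
\begin{enumerate}[\it i)]
\item We have $\ell_w(w)=0$ and $\ell_w(u+c)=\ell_w(u)+c$. If $u\le u'$, then $\ell_w(u)\le\ell_w(u')$.
\item We have $\min(u-w)\le\ell_w(u)\le u-w$.
\item If $\omega_u,\omega_w\ge K^{-1}\omega$ with $K>0$, then
\[\ell_w(u)\ge u-w-CK\max|d(u-w)|_\omega^2,\]
where~$C$ is an absolute constant.
\end{enumerate}
\end{lem}
\begin{proof}
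Assertion~{\it i)} follows from the definition, since adding~$ct$ preserves subgeodesics. It implies the first inequality of~{\it ii)}, and the second one comes from convexity in~$t$. For~{\it iii)}, put $\psi_t=w+t(u-w)-At(1-t)$. The associated form is at least~$K^{-1}\omega$ in the directions of~$X$, its coefficient in~$\zeta\bar\zeta$ is~$A/2$, and its mixed part is given by $\partial(u-w)/2$. It is therefore nonnegative for $A=CK\max|d(u-w)|_\omega^2$, and $\dot\psi_0=u-w-A$.
\end{proof}

The next proposition says that the exponential map does not decrease distances, as is expected from the curvature estimates of \cite{CC}. We give a direct proof, modelled on an argument of M.~Crandall and L.~Tartar \cite{CT} about order-preserving maps.

\begin{prop}\label{prop:contraction}
For all $w,u,u'\in\Hc$, we have $\|\ell_w(u)-\ell_w(u')\|_w\le d(u,u')$.
\end{prop}
\begin{proof}
Let $\tau\ge0$ and $\eta>0$. A regularized maximum provides $u''\in\Hc$ with $0\le u''-\max(u-\tau,u')\le\eta$. By Lemma~\ref{lem:basic},
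\[(\ell_w(u)-\ell_w(u')-\tau)_+\le\ell_w(u'')-\ell_w(u').\]
The integral of the right-hand side against~$\mu_w$ is $E(u'')-E(u')$. By~\eqref{eq:concave}, it is at most $\int(u-u'-\tau)_+\,d\mu_{u'}+\eta$. Letting~$\eta$ tend to~$0$ and integrating over $\tau\ge0$, we get
\[\int_X(\ell_w(u)-\ell_w(u'))_+^2\,d\mu_w\le\int_X(u-u')_+^2\,d\mu_{u'}.\]
Exchanging~$u$ and~$u'$ and adding the two inequalities, we obtain
\[\|\ell_w(u)-\ell_w(u')\|_w^2\le\int_X(u-u')_+^2\,d\mu_{u'}+\int_X(u'-u)_+^2\,d\mu_u.\]
Along a smooth path~$(u_s)$ in~$\Hc$, this gives
\[\|\ell_w(u_{s+h})-\ell_w(u_s)\|_w\le h\|\dot u_s\|_{u_s}+o(h),\]
uniformly in~$s$. We conclude by summing over finer and finer subdivisions and taking the infimum over the paths from~$u$ to~$u'$.
\end{proof}

For $w\in\Hc$, the map~$\ell_w$ thus extends to a $1$-Lipschitz map $\Ec\to L^2(\mu_w)$, and $\|\ell_w(y)\|_w=d(w,y)$ for every $y\in\Ec$.

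\begin{cor}\label{cor:criterion}
Let $w\in\Hc$ and let~$(y_m)$ be a bounded sequence in~$\Ec$ that converges weakly to~$z$. Then
\[d(w,z)^2\le\liminf_m\,\langle\ell_w(y_m),\ell_w(z)\rangle_w.\]
In particular, suppose that $\ell_w(y_m)=g+a_m+b_m$, where~$a_m$ tends weakly to~$0$ in~$L^2$ and $\|b_m\|_w\le\eta$. Then
\[d(w,z)^2\le\langle g,\ell_w(z)\rangle_w+\eta\,d(w,z)\quad\text{and}\quad d(w,z)\le\|g\|_w+\eta.\]
\end{cor}
\begin{proof}
Expanding $\|\ell_w(y_m)-\ell_w(z)\|_w^2\le d(y_m,z)^2$, we find
\[d(y_m,w)^2-d(y_m,z)^2+d(w,z)^2\le2\langle\ell_w(y_m),\ell_w(z)\rangle_w.\]
By Lemma~\ref{lem:opial}, the lower limit of the left-hand side is at least $2d(w,z)^2$. The other assertions follow from the Cauchy--Schwarz inequality.
\end{proof}

The initial velocity is not a local operator. The next two lemmas show that it behaves like one when the potential is lowered on a small set.

\begin{lem}\label{lem:local}
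Let $w\in\Hc$ and let $G^1,\dots,G^p$ be nonpositive smooth functions with pairwise disjoint supports, such that $w+G^i\in\Hc$. Then $\ell_w(w+G^i)$ is nonpositive and vanishes outside the support of~$G^i$, and
\[\ell_w\Big(w+\sum_iG^i\Big)=\sum_i\ell_w(w+G^i).\]
\end{lem}
\begin{proof}
Let $w+\gamma^i_t$ be the geodesic from~$w$ to $w+G^i$. Comparing it with the constant subgeodesic $w+G^i$ and using convexity in~$t$, we get $G^i\le\gamma^i_t\le0$. This proves the first assertion. Likewise, the geodesic $w+\gamma_t$ from~$w$ to $w+\sum_iG^i$ satisfies $\sum_iG^i\le\gamma_t\le0$.

Being a subgeodesic is a local condition on~$X$, and the supports are disjoint compact sets. Hence $w+\sum_i\gamma^i_t$ is a subgeodesic, so that $\sum_i\gamma^i_t\le\gamma_t$. For the same reason, $w+\one_{\operatorname{supp}G^i}\,\gamma_t$ is a subgeodesic, so that $\one_{\operatorname{supp}G^i}\,\gamma_t\le\gamma^i_t$. Therefore $\gamma_t=\sum_i\gamma_t^i$.
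\end{proof}

\begin{lem}\label{lem:additive}
Let $u,w\in\Hc$ and $0<\delta<1$. Let~$G$ be a nonpositive smooth function with support~$A$, such that $u+G\in\Hc$ and $dd^cG\ge-\delta\omega_w$. Then
\[\|\ell_w(u+G)-\ell_w(u)-\ell_w(w+G)\|_w\le\osc(u-w)\,\big(\delta+\mu_w(A)^{1/2}\big).\]
\end{lem}
\begin{proof}
Denote by~$e$ the function to be estimated, and put $a=\min(u-w)$ and $b=\max(u-w)$. By Lemma~\ref{lem:basic}, both $\ell_w(u+G)-\ell_w(w+G)$ and~$\ell_w(u)$ take their values in $[a,b]$. So $|e|\le b-a$ everywhere.

Let~$\varphi_t$ be the geodesic from~$w$ to~$u$ and put
\[\psi_t=(1-\delta)\varphi_t+\delta(w+at)+G.\]
Since $\delta\omega_w+dd^cG\ge0$, this is a subgeodesic, and we have $\psi_0=w+G\le w$ and $\psi_1\le u+G$. Outside~$A$, we have $\psi_0=w$, hence
\[\ell_w(u)\ge\ell_w(u+G)\ge(1-\delta)\ell_w(u)+\delta a\ge\ell_w(u)-\delta(b-a).\]
As $\ell_w(w+G)$ vanishes there, we get $|e|\le\delta(b-a)$ outside~$A$. The result follows.
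\end{proof}

\section{Potentials with many wells}\label{section:wells}

In this section, we carry out the construction described in the introduction. We begin with a single well in~$\C^n$, which is a logarithmic pole cut at depth~$R$. We put $\beta=dd^c|z|^2$.

\begin{lem}\label{lem:model}
There exist a constant~$C_0$ and smooth functions $q_R:\C^n\to[-R,0]$, for $R\ge3$, with compact support in the open unit ball, such that
\begin{enumerate}[\it i)]
\item $dd^cq_R\ge-C_0\beta$;
\item $\int|q_R|\,|dd^cq_R|^j\,\beta^n\le C_0$ for $0\le j\le n-1$;
\item $\big|R+\int q_R\,(dd^cq_R)^n\big|\le C_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a smooth convex function~$M$ on~$\R$, with $M(s)=0$ for $s\le-1$ and $M(s)=s$ for $s\ge1$. Choose a smooth function $\chi:\R\to[0,1]$ equal to~$1$ for $s\le-2$ and to~$0$ for $s\ge-1$. Put
\[h_R(s)=\chi(s)\,(M(s+R)-R)\quad\text{and}\quad q_R(z)=h_R(s),\ \text{where } s=\log|z|^2.\]
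The function~$q_R$ equals~$-R$ near the origin. It is plurisubharmonic for $s\le-2$ and independent of~$R$ for $s\ge-2$, which proves~{\it i)}.

We have $|h_R(s)|\le|s|$, and the first two derivatives of~$h_R$ are bounded independently of~$R$. Hence $|dd^cq_R|=O(|z|^{-2})$ uniformly in~$R$. Since $|z|^{-2j}\log|z|$ is integrable on the unit ball for $j\le n-1$, we get~{\it ii)}.

The mass of $(dd^cq_R)^n$ on the ball $\{\log|z|^2\le s\}$ is $h_R'(s)^n$. On $\{s\le-2\}$, this measure is therefore a probability measure carried by $\{s\le-R+1\}$, where $-R\le q_R\le-R+1$. The rest of the integral does not depend on~$R$, and~{\it iii)} follows.
\end{proof}

By spreading small copies of this well over~$X$, we can produce any nonpositive velocity in the weak limit. It will be essential that the same functions work for all the base points~$w$.

\begin{prop}\label{prop:wells}
Let $\kappa,\theta>0$. There exists a constant~$C$, depending only on $X$, $\omega$, $\kappa$ and~$\theta$, with the following property. Let~$V$ be an open subset of~$X$, let $N>0$, and let $\rho:X\to[0,N]$ be a measurable function that vanishes outside~$V$. Then there is a sequence~$(G_m)$ of smooth functions, with supports $A_m\subset V$, such that
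\begin{enumerate}[\it i)]
\item $-CN\le G_m\le0$, $\ dd^cG_m\ge-\kappa\omega$ and $\mu_0(A_m)\le\theta$;
\item for every $w\in\Hc$ such that $\omega_w\ge2\kappa\omega$ on~$V$, the functions $\ell_w(w+G_m)$ converge weakly in~$L^2$ to $-\rho\,\mu_0/\mu_w$.
\end{enumerate}
\end{prop}
\begin{proof}
By compactness, there is a constant~$L$ such that every point of~$X$ is the centre of a holomorphic chart onto the unit ball, in which $L^{-1}\beta\le\omega\le L\beta$.

Let $0<r<1$. Choose a maximal $r$-separated family~$(x_i)$ of points of~$X$, for the Riemannian distance of~$\omega$. Choose a Borel partition of~$X$ into cells~$X_i$, such that~$X_i$ contains the open ball of radius~$r/2$ around~$x_i$ and lies within distance~$r$ of~$x_i$. There are $O(r^{-2n})$ cells, each of volume~$O(r^{2n})$. Let~$z_i$ be a chart as above centred at~$x_i$. We fix $\sigma\in(0,1)$, depending only on $X$, $\omega$ and~$\theta$, so small that each set $\{|z_i|\le\sigma r\}$ is contained in~$X_i$ and that the union of these sets has volume at most~$\theta$.

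Let~$I$ be the set of indices such that $X_i\subset V$. For $i\in I$, put
\[b=\frac{\kappa\sigma^2r^2}{C_0L},\qquad\rho_i=\int_{X_i}\rho\,d\mu_0,\qquad R_i=3+(n+1)\,b^{-n-1}\rho_i,\]
and then
\[G^i=b\,q_{R_i}\Big(\frac{z_i}{\sigma r}\Big),\qquad G=\sum_{i\in I}G^i.\]
The~$G^i$ have disjoint supports, contained in~$V$ and of total volume at most~$\theta$. By Lemma~\ref{lem:model}, we have $dd^cG^i\ge-\kappa\beta/L\ge-\kappa\omega$. Moreover, $|G^i|\le3b+(n+1)b^{-n}\rho_i$. Since $\rho_i=O(Nr^{2n})$, this is at most~$CN$ as soon as $b\le N$. We take for~$G_m$ the functions~$G$ attached to a sequence of such radii that tends to~$0$. Property~{\it i)} holds.

Let~$w$ be as in~{\it ii)}. Then $w+G^i\in\Hc$, and we compute its energy by~\eqref{eq:energy}. By Lemma~\ref{lem:model} and a change of scale, the terms with $j<n$ are $O(r^{2n+2})$, with a constant that may depend on~$w$ but not on~$i$ or~$r$. The term with $j=n$ is
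\[\frac{b^{n+1}}{n+1}\int q_{R_i}(dd^cq_{R_i})^n=-\rho_i+O(r^{2n+2}).\]
By Theorem~\ref{thm:chen}, we therefore have
\[\int_X\ell_w(w+G^i)\,d\mu_w=-\rho_i+O(r^{2n+2}).\]
By Lemma~\ref{lem:local}, the function $\ell_w(w+G)$ is the sum of the functions $\ell_w(w+G^i)$, which are nonpositive and vanish outside the cells~$X_i$. For every continuous function~$f$ on~$X$, we deduce that, as $r\to0$,
\[\int_Xf\,\ell_w(w+G)\,d\mu_w=-\sum_{i\in I}f(x_i)\rho_i+o(1)=-\int_Xf\rho\,d\mu_0+o(1).\]
The last equality holds by dominated convergence, because each point of~$V$ lies in $\bigcup_{i\in I}X_i$ for~$r$ small enough. Since $|\ell_w(w+G)|\le CN$ by Lemma~\ref{lem:basic}, property~{\it ii)} follows.
\end{proof}

We now apply this construction twice in a row.

\begin{prop}\label{prop:twoscales}
Let $K\ge1$ and $0<\eps<1$. There exists a constant~$C$, depending only on $X$, $\omega$, $K$ and~$\eps$, with the following property. Let $u,v,w\in\Hc$ and $0<T\le S$ be such that
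\[K^{-1}\omega\le\omega_u,\omega_v,\omega_w\le K\omega,\qquad0\le u-v\le S,\qquad|u-w|\le S.\]
Put
\[g=\ell_w(u)-\ell_v(u)\,\frac{\mu_v}{\mu_w}+T\Big(1-\frac{\mu_u}{\mu_w}\Big).\]
Then the ball of centre~$v$ and radius~$CS$ contains a fan whose limits $(z,z')$ satisfy
\[d(v,z)\le2\eps S\quad\text{and}\quad d(w,z')^2\le\langle g,\ell_w(z')\rangle_w+3\eps S\,d(w,z').\]
\end{prop}
\begin{proof}
Let us dig the first family of wells. Put $\delta_1=\eps/4$ and apply Proposition~\ref{prop:wells} with
\[\kappa=\delta_1/K,\quad\theta=\delta_1^2K^{-3n},\quad V=X,\quad\rho=\ell_v(u)\,\mu_v/\mu_0,\quad N=K^nS.\]
This is allowed because $0\le\ell_v(u)\le S$. We get functions~$G_k$, with supports~$A_k$, such that $-C_1S\le G_k\le0$, where~$C_1$ depends only on $X$, $\omega$, $K$ and~$\eps$. Put $u_k=u+G_k\in\Hc$. For $y\in\{v,w\}$, we have $\osc(u-y)\le2S$, $dd^cG_k\ge-\delta_1\omega_y$ and $\mu_y(A_k)\le\delta_1^2$. By Lemma~\ref{lem:additive},
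\begin{equation}\label{eq:first}
\|\ell_y(u_k)-\ell_y(u)-\ell_y(y+G_k)\|_y\le\eps S,
\end{equation}
and, by construction,
\begin{equation}\label{eq:firstlimit}
\ell_y(y+G_k)\longrightarrow-\ell_v(u)\,\mu_v/\mu_y\quad\text{weakly in }L^2.
\end{equation}
On the open set $V_k=X\setminus A_k$, we have $\omega_{u_k}=\omega_u$. Since~$\mu_{u_k}$ and~$\mu_u$ have the same total mass, it follows that $\mu_{u_k}(A_k)=\mu_u(A_k)$. As $\mu_u/\mu_w\le K^{2n}$ and $\mu_u\le K^n\mu_0$, our choice of~$\theta$ gives
\begin{equation}\label{eq:small}
\|T\one_{A_k}\|_{u_k}\le\eps S\quad\text{and}\quad\|T\one_{A_k}\,\mu_u/\mu_w\|_w\le\eps S.
\end{equation}

We dig the second family away from the first one. Put $\delta_2=\eps/(4+2C_1)$. For each~$k$, apply Proposition~\ref{prop:wells} with
\[\kappa=\delta_2/K,\quad\theta=\delta_2^2K^{-n},\quad V=V_k,\quad\rho=T\one_{V_k}\,\mu_u/\mu_0,\quad N=K^nS.\]
We get functions~$G_{k,m}$ supported in~$V_k$, with $-C_2S\le G_{k,m}\le0$. The constant~$C_2$ depends only on $X$, $\omega$, $K$ and~$\eps$, and in particular not on~$k$. Put
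\[u_{k,m}=u_k+T+G_{k,m}.\]
Since $\omega_{u_k}=\omega_u\ge2\kappa\omega$ on~$V_k$, these functions belong to~$\Hc$. They lie at distance at most $(2+C_1+C_2)S$ from~$v$. By Lemma~\ref{lem:extraction}, we may assume that they form a fan. We denote by~$z_k$ the weak limits of its rows and by $(z,z')$ its limits.

Let us locate~$z$. We may use~$u_k$ as a base point in Proposition~\ref{prop:wells}. As $m\to\infty$, we find that
\[\ell_{u_k}(u_{k,m})=T+\ell_{u_k}(u_k+G_{k,m})\longrightarrow T-T\one_{V_k}=T\one_{A_k}\]
weakly in~$L^2$. By Corollary~\ref{cor:criterion} and~\eqref{eq:small}, we get $d(u_k,z_k)\le\eps S$. Hence $\|\ell_v(z_k)-\ell_v(u_k)\|_v\le\eps S$, by Proposition~\ref{prop:contraction}. Now use~\eqref{eq:first} and~\eqref{eq:firstlimit} with $y=v$. They show that~$\ell_v(z_k)$ is the sum of a term that tends weakly to~$0$ and a term of norm at most~$2\eps S$. By Corollary~\ref{cor:criterion}, we have $d(v,z)\le2\eps S$.

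It remains to locate~$z'$. We have $\osc(u_k+T-w)\le(2+C_1)S$, so Lemma~\ref{lem:additive} gives
\begin{equation}\label{eq:second}
\|\ell_w(u_{k,m})-\ell_w(u_k)-T-\ell_w(w+G_{k,m})\|_w\le\eps S.
\end{equation}
The functions
\[a_{k,m}=\ell_w(w+G_{k,m})+T\one_{V_k}\,\mu_u/\mu_w\]
are uniformly bounded and, for each~$k$, tend weakly to~$0$ as $m\to\infty$. Bounded subsets of~$L^2$ are weakly metrizable, so we can choose indices~$m(k)$ such that $a_{k,m(k)}$ tends weakly to~$0$. Combining~\eqref{eq:second}, \eqref{eq:first} for $y=w$, and~\eqref{eq:small}, we can write
\[\ell_w(u_{k,m(k)})=g+\Big(\ell_w(w+G_k)+\ell_v(u)\frac{\mu_v}{\mu_w}\Big)+a_{k,m(k)}+b_k,\]
with $\|b_k\|_w\le3\eps S$. The term in parentheses tends weakly to~$0$ by~\eqref{eq:firstlimit}. Since $(u_{k,m(k)})_k$ converges weakly to~$z'$, Corollary~\ref{cor:criterion} gives the second inequality of the statement.
\end{proof}

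\section{Applications to the topology of the space of K\"ahler potentials}\label{section:topo}

We can now prove the results announced in the introduction. They correspond to two choices of the data in Proposition~\ref{prop:twoscales}. In the first one, we take~$T$ large and choose~$w$ so that~$g$ is small.

\begin{prop}\label{prop:dense}
Let $v,v'\in\Hc$ with $E(v)=E(v')$, and let $0<\eta<1$. There exists a fan in~$\Ec$ whose limits satisfy $d(v,z)\le2\eta$ and $d(v',z')\le5\eta$.
\end{prop}
\begin{proof}
Choose a constant~$c$ such that $u=v'+c\ge v$. By Theorem~\ref{thm:chen}, we have $\int\ell_v(u)\,d\mu_v=E(u)-E(v)=c$. The continuous function
\[F=\ell_v(u)\,\mu_v/\mu_u-c\]
thus has mean zero for~$\mu_u$. The image of the Laplacian $\Delta\psi=n\,dd^c\psi\wedge\omega_u^{n-1}/\omega_u^n$ consists of all smooth functions of mean zero. Hence there is a smooth function~$\psi$ with $\|\Delta\psi-F\|_u<\eta$.

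For large~$T$, put $w=v'+\psi/T\in\Hc$. As $T\to\infty$, we have, uniformly on~$X$,
\[\ell_w(u)=c+O(T^{-1})\quad\text{and}\quad\mu_w/\mu_u=1+T^{-1}\Delta\psi+O(T^{-2}),\]
where the first estimate comes from Lemma~\ref{lem:basic}. The function~$g$ of Proposition~\ref{prop:twoscales} therefore tends uniformly to $\Delta\psi-F$. We fix~$T$ so that $\|g\|_w\le\eta$ and $d(v',w)\le\eta$.

We then choose~$K$ and $S\ge1$ large enough for the hypotheses of that proposition to hold, and we apply it with $\eps=\eta/S$. It provides a fan with $d(v,z)\le2\eta$ and $d(w,z')\le\|g\|_w+3\eta\le4\eta$.
\end{proof}

\begin{thm}\label{thm:main}
For every admissible topology on~$\Ec$, two points with the same energy have no disjoint neighbourhoods.

For the weak topology and for the coconvex topology, two points of~$\Ec$ have disjoint neighbourhoods if, and only if, their energies differ.
\end{thm}
\begin{proof}
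Let~$O$ and~$O'$ be open neighbourhoods of two points with the same energy. They are metrically open. Approximating the two points by smooth potentials and adding a small constant to one of these, we find $v\in O\cap\Hc$ and $v'\in O'\cap\Hc$ with $E(v)=E(v')$. By Proposition~\ref{prop:dense}, there is a fan whose limits lie in~$O$ and~$O'$ respectively. By Lemma~\ref{lem:fan}, these two sets meet.

On the other hand, $E$ is continuous and affine, so the sets $\{E\le t\}$ and $\{E\ge t\}$ are closed and convex. Thus~$E$ is continuous for~$\Tco$ and for~$\Tw$, and it separates the points of different energies.
\end{proof}

In other words, the largest Hausdorff quotient of~$\Ec$, for either topology, is the real line. Here are two consequences whose statements involve neither of these topologies.

\begin{cor}
Let~$F$ be a map from~$\Ec$ to a Hausdorff space, such that $F(y_m)$ tends to~$F(z)$ whenever a bounded sequence~$(y_m)$ converges weakly to~$z$. Then~$F$ factors through~$E$.

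In particular, the only continuous functions $\Ec\to\R$ that are affine along geodesics are the functions $aE+b$, with $a,b\in\R$.
\end{cor}
\begin{proof}
The preimages of open sets under~$F$ form an admissible topology, so the first assertion follows from Theorem~\ref{thm:main}. A continuous affine function is continuous for~$\Tco$, hence factors through~$E$. It is then determined by its restriction to the constant potentials, which form a geodesic line on which $E(t)=t$.
\end{proof}

\begin{cor}
The space $\Ec_0=\{y\in\Ec\mid E(y)=0\}$ is not the union of finitely many proper closed convex subsets.
\end{cor}
\begin{proof}
Adding an affine function of~$t$ to a geodesic gives a geodesic. This follows from Theorem~\ref{thm:chen} when the endpoints are smooth, and by density in general. The continuous retraction $y\mapsto y-E(y)$ onto~$\Ec_0$ is therefore affine, and the coconvex topology of~$\Ec_0$ pulls back under it to an admissible topology on~$\Ec$. By Theorem~\ref{thm:main}, any two nonempty coconvex open subsets of~$\Ec_0$ meet. By induction, so do finitely many of them. It remains to apply this to the complements of the given convex sets.
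\end{proof}

\begin{rem}
On a toric manifold, the Legendre transform turns the geodesics between torus-invariant potentials into straight lines (\emph{cf.}~\cite{Guan}). These potentials thus carry many affine functions. Apart from the functions $aE+b$, none of them extends to a continuous affine function on~$\Ec$.
\end{rem}

Proposition~\ref{prop:dense} already shows that the weak topology is not Hausdorff on large balls. To reach small balls, we make a second choice of the data, in which $u-v$ is small but oscillates quickly.

\begin{thm}\label{thm:balls}
No admissible topology on a ball of~$\Ec$ is Hausdorff. In particular, neither the weak topology nor the coconvex topology is Hausdorff on any ball.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:fan} and the density of~$\Hc$, it is enough to find fans with distinct limits in arbitrarily small balls centred at a given point $v\in\Hc$.

Fix a nonconstant smooth real function~$f$ on~$X$. For $a,\lambda\in(0,1]$, put
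\[h=a\lambda^2\big(1+\sin(f/\lambda+\alpha)\big),\qquad w=v+h,\qquad u=v+2h.\]
Since $\cos^2+\sin^2=1$, we can choose $\alpha\in\{0,\pi/2\}$ so that
\[\int_X|dh|^2_\omega\,d\mu_0\ge\frac{a^2\lambda^2}2\int_X|df|^2_\omega\,d\mu_0.\]
We have $0\le h\le2\lambda^2$, $dh=O(a\lambda)$ and $dd^ch=O(a)$, with constants independent of~$a$ and~$\lambda$. For small~$a$, the forms $\omega_u$, $\omega_v$ and~$\omega_w$ thus lie between $K^{-1}\omega$ and~$K\omega$, for a fixed~$K$.

By Lemma~\ref{lem:basic}, we have $\ell_w(v)=-h+O(a^2\lambda^2)$. Moreover, $\mu_u/\mu_w=1+O(a)$. Integrating by parts, we deduce that
\begin{align*}
\Big\langle1-\frac{\mu_u}{\mu_w},\ell_w(v)\Big\rangle_w
&=\int_Xh\,(\omega_u^n-\omega_w^n)+O(a^3\lambda^2)\\
&=-\sum_{j=0}^{n-1}\int_Xdh\wedge d^ch\wedge\omega_u^j\wedge\omega_w^{n-1-j}+O(a^3\lambda^2).
\end{align*}
The sum is bounded below by a positive multiple of~$a^2\lambda^2$. We can therefore fix~$a$ and $c>0$ so that the left-hand side is at most~$-c\lambda^2$ for every~$\lambda$.

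Put $T=S=T_0\lambda^2$, with $T_0\ge4$, and consider the function~$g$ of Proposition~\ref{prop:twoscales}. The functions $\ell_w(u)$, $\ell_v(u)$ and~$\ell_w(v)$ are~$O(\lambda^2)$, so that
\[\langle g,\ell_w(v)\rangle_w\le-cT_0\lambda^4+O(\lambda^4),\]
with a constant independent of~$T_0$. We fix~$T_0$ so that this quantity is at most~$-\lambda^4$ for every~$\lambda$. We then have $\|g\|_w=O(\lambda^2)$ and $d(w,v)=O(\lambda^2)$.

Let $0<\eps<1$, and let $(z,z')$ be the limits of the fan provided by Proposition~\ref{prop:twoscales}. Suppose that $z=z'$. Then $\|\ell_w(z')-\ell_w(v)\|_w\le d(z,v)\le2\eps S$, and we obtain
\begin{align*}
0&\le\langle g,\ell_w(z')\rangle_w+3\eps S\,d(w,z')\\
&\le-\lambda^4+2\eps S\|g\|_w+3\eps S\,\big(d(w,v)+2\eps S\big)\\
&\le(-1+C'\eps)\,\lambda^4,
\end{align*}
where~$C'$ depends neither on~$\eps$ nor on~$\lambda$. Fix $\eps<1/C'$. The limits of the fan are then distinct for every~$\lambda$. The fan lies in the ball of centre~$v$ and radius~$CT_0\lambda^2$, where~$C$ does not depend on~$\lambda$, and we conclude by letting~$\lambda$ tend to~$0$.
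\end{proof}

Finally, we come back to the problem of describing weak convergence by a topology, which was raised for general Hadamard spaces by W.~Kirk and B.~Panyanak \cite{KP}.

\begin{cor}
There is no topology on a ball of~$\Ec$ for which convergence of nets is weak convergence.
\end{cor}
\begin{proof}
Such a topology would be admissible. Since a bounded net has at most one weak limit, it would also be Hausdorff, which contradicts Theorem~\ref{thm:balls}.
\end{proof}

\end{document}
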